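\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{introthm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
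\newcommand{\V}{\mathrm{V}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ahat}{\widehat{\alpha}}

\begin{document}

\title{The Harbourne--Huneke containments for general points, for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic powers, ideals of points, containment problem, Harbourne's conjecture, Harbourne--Huneke conjectures, Cremona transformation}
\subjclass[2020]{14N20, 13F20, 14C20}

\begin{abstract}
Bisui and Nguy\~{\^e}n proved the two Harbourne--Huneke containments for general points when the exponent $r$ is large, and Malara removed this restriction from the first one. We prove the second one, $I^{(Nr-N+1)}\subseteq \mm^{(r-1)(N-1)}I^r$, for \emph{every} $r\geqslant 1$ and any number of general points in $\PP^N$, $N\geqslant 3$, in any characteristic. In particular, general points satisfy Harbourne's conjecture. For special points we show that, in every positive characteristic, this containment can fail for infinitely many $r$. This disproves the second part of the stable Harbourne--Huneke conjecture. Finally, we prove $I^{(Nr)}\subseteq \mm^{\lceil (2-2/N)r\rceil}I^r$ for arbitrary finite sets of points in characteristic zero.
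\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

How small can the degree of a hypersurface be if it has multiplicity at least $m$ at each point of a finite set $\XX\subset\PP^N$? If $I\subset S=\kk[x_0,\dots,x_N]$ is the defining ideal of $\XX$, the answer is the initial degree $\alpha(I^{(m)})$ of the $m$-th symbolic power of $I$. Chudnovsky \cite{Chu} conjectured that
$$\frac{\alpha(I^{(m)})}{m}\geqslant \frac{\alpha(I)+N-1}{N}\quad\text{for all } m\geqslant 1.$$
The weaker bound $\alpha(I)/N$ follows from the containment $I^{(Nr)}\subseteq I^r$ of Ein--Lazarsfeld--Smith and Hochster--Huneke \cite{ELS,HoHu}. Harbourne proposed to lower the symbolic exponent in this containment, that is, to prove $I^{(Nr-N+1)}\subseteq I^r$ for all $r$ \cite{Primer}. Harbourne and Huneke then proposed two refinements involving $\mm=(x_0,\dots,x_N)$. Each of them implies Chudnovsky's inequality.

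\begin{conjecture}[{\cite[Conjectures 2.1 and 4.1.5]{HaHu}}]\label{conj.HH}
If $I$ defines a finite set of points in $\PP^N$, then for all $r\geqslant1$,
$$(1)\quad I^{(Nr)}\subseteq \mm^{r(N-1)}I^r\qquad\text{and}\qquad (2)\quad I^{(Nr-N+1)}\subseteq\mm^{(r-1)(N-1)}I^r.$$
\end{conjecture}

Harbourne's containment, and hence (2), can fail for special points and particular values of $r$ \cite{DST,HaSe}. The \emph{stable Harbourne--Huneke conjecture} \cite{BGHN,BN} asks for (1) and (2) only for $r\gg0$. It is stated over any algebraically closed field and for all homogeneous radical ideals, with the big height in place of $N$.

A property holds for $s$ \emph{general} points if it holds on one nonempty Zariski open set of $s$-tuples of distinct points. Here this open set is not allowed to depend on $r$. The plane is treated in \cite{HaHu,BCH}, and Dumnicki proved (1) and (2) for generic points of $\PP^3$ in characteristic zero \cite{Dum12,Dum15}. In higher dimension, Bisui, Grifo, H\`a and Nguy\~{\^e}n proved the stable conjecture for sufficiently many general points \cite{BGHN}, and Bisui and Nguy\~{\^e}n proved it for any number of general points \cite{BN}.

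There has been much progress recently. Chudnovsky's conjecture, and Demailly's generalization of it, were proved for arbitrary finite sets by H\`a and Sivakumar \cite{HS} in characteristic zero and by Pokora and Szemberg \cite{PS} in positive characteristic. Malara \cite{Mal} combined this with \cite{BN} to obtain (1) for general points and all $r$, and asked whether (2) also holds for all $r$ \cite[\S7.3]{Mal}. Bisui, H\`a and Mahato \cite{BHM} proved Harbourne's containment for $r\gg0$ for all radical ideals in regular rings. They also proved $I^{(hr)}\subseteq\mm^rI^r$ for homogeneous radical ideals of big height $h\geqslant2$ in characteristic zero.

Our main result answers Malara's question. It removes the word ``stable'' from the theorem of \cite{BN} for both containments.

\begin{introthm*}[Theorem \ref{thm.main}]
Let $\kk$ be algebraically closed, $N\geqslant3$ and $s\geqslant1$. The ideal $I$ of $s$ general points in $\PP^N_\kk$ satisfies
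$$I^{(Nr-N+1)}\subseteq\mm^{(r-1)(N-1)}I^r\quad\text{and}\quad I^{(Nr)}\subseteq\mm^{r(N-1)}I^r\qquad\text{for all } r\geqslant1.$$
In particular, general points satisfy Harbourne's conjecture.
\end{introthm*}

The proofs in \cite{BN,Mal} compare $\alpha(I^{(m)})$ with the regularity of $I$. This is not enough for (2) when $r$ is small. We prove a dichotomy instead: either $I$ is generated in degrees smaller than its regularity, or its symbolic powers have large initial degrees (Theorem \ref{thm.dichotomy}). Both alternatives propagate under the same specialization of points to a hyperplane, a form of the Horace method \cite{Hir}. The initial cases are settled with Cremona transformations, following \cite{Dum12,Dum15,BN}. We use neither Demailly's inequality nor the Waldschmidt bounds of \cite{BN}.

We then turn to arbitrary sets of points. Unlike Harbourne's containment, (2) is not rescued by taking $r$ large.

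\begin{introthm*}[Theorem \ref{thm.counter}]
Suppose that $\kk$ has characteristic $p>0$ and that $N\geqslant2$ is not a power of $p$. There is a finite set of points in $\PP^N_\kk$ whose ideal fails (2) for infinitely many $r$.
\end{introthm*}

For (1) we obtain a partial result, which improves the factor $\mm^r$ of \cite{BHM} for all ideals of points in $\PP^N$ with $N\geqslant 3$.

\begin{introthm*}[Theorem \ref{thm.arbitrary}]
Suppose that $\kk$ has characteristic zero and $N\geqslant3$. The ideal $I$ of any finite set of points in $\PP^N_\kk$ satisfies $I^{(Nr)}\subseteq\mm^{\lceil(2-2/N)r\rceil}I^r$ for all $r\geqslant1$.
\end{introthm*}

This falls short of (1), which we neither prove nor disprove for arbitrary points.

Section \ref{sec.prel} fixes notation and collects the known results that we need. Section \ref{sec.reduction} develops the reduction process and treats small numbers of points. Section \ref{sec.bound} proves the dichotomy and the resulting bound on initial degrees. The main theorem is proved in Section \ref{sec.general}, and arbitrary sets of points are discussed in Section \ref{sec.arbitrary}.

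\section{Preliminaries}\label{sec.prel}

Throughout, $\kk$ is an algebraically closed field. If $I$ defines a finite set $\XX\subset\PP^N$, then $I^{(m)}$ is generated by the forms of multiplicity at least $m$ at each point of $\XX$. The \emph{Waldschmidt constant} of $I$ is
$$\ahat(I)=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}{m}=\inf_{m\geqslant 1}\frac{\alpha(I^{(m)})}{m}.$$
If $\XX$ imposes independent conditions on forms of degree $\ell$, then $\reg(I)\leqslant\ell+1$. For $s$ general points this happens exactly when $s\leqslant\binom{N+\ell}{N}$.

\begin{theorem}\label{thm.known}
Let $I$ define a finite set of points in $\PP^N$.
\begin{enumerate}
\item \cite{ELS,HoHu} One has $I^{(n(m+N-1))}\subseteq (I^{(m)})^n$ for all $m,n\geqslant1$. Consequently, $\ahat(I)\geqslant\alpha(I^{(m)})/(m+N-1)$.
\item \cite{GGP}, \cite[Lemma 2.3.3]{BoH} One has $[I^{(r)}]_t=[I^r]_t$ for $t\geqslant r\reg(I)$.
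\item \cite{CEHH} If $I$ is a squarefree monomial ideal, then both parts of Conjecture \ref{conj.HH} hold for $I$.
\end{enumerate}
\end{theorem}

The next criterion is of the type used in \cite{BoH,HaHu}.

\begin{lemma}\label{lem.criterion}
Let $I$ be an ideal of points generated in degrees at most $\omega$, with $\reg(I)\leqslant\omega+1$. If $m\geqslant r$, $j\geqslant r$ and $\alpha(I^{(m)})\geqslant r\omega+j$, then $I^{(m)}\subseteq\mm^jI^r$.
\end{lemma}
\begin{proof}
A nonzero form $F\in I^{(m)}\subseteq I^{(r)}$ has degree at least $r\omega+j\geqslant r\reg(I)$, so it lies in $I^r$. As $I^r$ is generated in degrees at most $r\omega$, we get $F\in\mm^jI^r$.
\end{proof}

We write $\cL_N(d;m_1,\dots,m_s)$ for the space of forms of degree $d$ with multiplicity at least $m_i$ at the $i$-th of $s$ general points of $\PP^N$. An entry $m_i\leqslant0$ imposes no condition, and $m^{\times s}$ stands for $s$ entries equal to $m$. By semicontinuity, this space is zero as soon as the corresponding space is zero for one configuration of distinct points.

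The \emph{codegree} of a nonzero form $F$ at a point $P$ is $\deg F-\mult_PF$. At the $j$-th coordinate point it equals the degree of $F$ in the variable $x_j$.

\begin{lemma}\label{lem.lower}
If $F$ is a nonzero form of degree $d\geqslant1$, then there is a nonzero form of degree $d-1$ whose codegree at every point is at most that of $F$.
\end{lemma}
\begin{proof}
Write $F=G^q$, where $q=1$ in characteristic zero and $q$ is the largest possible power of $p$ in characteristic $p$. Some partial derivative $\partial_jG$ is nonzero. Take $G^{q-1}\partial_jG$.
\end{proof}

Part (1) of the following lemma is the Cremona reduction in the form given in \cite[Lemma 3.1]{BN}; see also \cite{Dum12}. We include a short proof.

\begin{lemma}\label{lem.cremona}
\begin{enumerate}
\item Let $s\geqslant N+1$ and $c=(N-1)d-\sum_{i=1}^{N+1}m_i$. If $\cL_N(d;m_1,\dots,m_s)\neq0$, then
$$\cL_N(d+c;m_1+c,\dots,m_{N+1}+c,m_{N+2},\dots,m_s)\neq0.$$
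\item If a nonzero form of degree $d$ has codegrees at most $k_1,\dots,k_{N+2}$ at $N+2$ points in linearly general position, then $2d\leqslant k_1+\dots+k_{N+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the first $N+1$ points to be the coordinate points, with the other points off the coordinate hyperplanes. Put $k_i=d-m_i$. If $F$ is a nonzero form as in the statement, then
$$F^*=x_0^{k_1}\cdots x_N^{k_{N+1}}\,F(x_0^{-1},\dots,x_N^{-1})$$
is a nonzero polynomial of degree $k_1+\dots+k_{N+1}-d=d+c$, and its degree in $x_{i-1}$ is at most $k_i$. Inversion is an automorphism of the torus, so it preserves the multiplicities at the other points. This proves (1). For (2), note that $\deg F^*\geqslant d-k_{N+2}$.
\end{proof}

\section{Reduction Process and Vanishing for Small Numbers of Points}\label{sec.reduction}

\begin{definition}
Let $N\geqslant2$ and $\ell,s\geqslant1$. We say that $\V(N,\ell,s)$ holds if
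\begin{equation}\label{eq.V}
\cL_N\big(r(N+\ell)-N+e;\ (Nr-N+1)^{\times s}\big)=0
\end{equation}
in both of the following ranges:
\begin{enumerate}
\item[(a)] $e=0$ and $r\geqslant2$;
\item[(b)] $e\geqslant 0$ is any fixed integer and $r\gg0$.
\end{enumerate}
\end{definition}

Range (a) will give the containments, and range (b) will give an open set that does not depend on $r$. Clearly $\V(N,\ell,s)$ implies $\V(N,\ell,s+1)$. In this section, $(r,e)$ always denotes a pair in one of the two ranges, and we put
$$d=r(N+\ell)-N+e,\qquad m=Nr-N+1,\qquad k=d-m=r\ell-1+e.$$

\begin{lemma}\label{lem.grid}
If $\ell\geqslant2$ and the integer $a$ satisfies $a(N+1)>N+2\ell$, then $\V(N,\ell,a^N)$ holds.
\end{lemma}
\begin{proof}
Take an $a\times\dots\times a$ grid. Its ideal $I$ is a complete intersection of $N$ forms of degree $a$, so $I^{(m)}=I^m$ has initial degree $am$. We have
$$am-d=(r-2)(aN-N-\ell)+\big(a(N+1)-N-2\ell\big)-e.$$
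Since $\ell(N-1)\geqslant N$, we have $a>\frac{N+2\ell}{N+1}\geqslant\frac{N+\ell}{N}$. Thus $am>d$ in both ranges.
\end{proof}

The following is the main reduction step.

\begin{lemma}\label{lem.horace}
Let $N\geqslant3$ and $\ell\geqslant2$, and assume $\V(N-1,\ell,s_1)$.
\begin{enumerate}
\item If a form $F$ of degree $d$ has multiplicity at least $m$ at $s_1$ general points of a hyperplane $H=\{y=0\}$, then $y^r$ divides $F$.
\item If $\V(N,\ell-1,s_2)$ also holds, then $\V(N,\ell,s_1+s_2)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $F=y^iF'$ with $i\leqslant r-1$ and $F'|_H\neq0$. Then $F'|_H$ has degree $d-i$ and multiplicity at least $m-i$ at the $s_1$ points. By Lemma \ref{lem.lower},
$$\cL_{N-1}\big(d-r+1;(m-r+1)^{\times s_1}\big)\neq0.$$
This is the system \eqref{eq.V} for $(N-1,\ell,s_1)$, a contradiction. This proves (1).

For (2), add $s_2$ general points off $H$. If $F$ also has multiplicity at least $m$ at these points, then $F/y^r\in\cL_N(d-r;m^{\times s_2})$. This is the system \eqref{eq.V} for $(N,\ell-1,s_2)$, so $F=0$.
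\end{proof}

\begin{lemma}\label{lem.small}
The following hold:
$$\V(N,1,N+2)\ \text{ for all } N\geqslant 2,\qquad \V(3,2,7),\qquad \V(4,2,8),\qquad \V(2,3,8),\qquad \V(2,5,18).$$
\end{lemma}
\begin{proof}
For $\ell=1$ we have $2d-(N+2)k=N(r-1)+2-Ne>0$, so Lemma \ref{lem.cremona}(2) applies.

In the next three cases we assume that \eqref{eq.V} fails. Each arrow is an application of Lemma \ref{lem.cremona}(1) to the first $N+1$ multiplicities, followed by a reordering.

For $\V(3,2,7)$ we obtain
\begin{align*}
\cL_3\big(5r-3+e;(3r-2)^{\times7}\big)&\to\cL_3\big(3r-1+3e;(3r-2)^{\times3},(r+2e)^{\times4}\big)\\
&\to\cL_3\big(3-r+7e;(r+2e)^{\times3},\dots\big).
\end{align*}
Since $2r>3+5e$, a multiplicity exceeds the degree in the last system, which is a contradiction.

For $\V(4,2,8)$ we obtain
\begin{align*}
\cL_4\big(6r-4+e;(4r-3)^{\times8}\big)&\to\cL_4\big(4r-1+4e;(4r-3)^{\times3},(2r+3e)^{\times5}\big)\\
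&\to\cL_4\big(5+10e;(2r+3e)^{\times3},(3+6e)^{\times3},\dots\big).
\end{align*}
The last system is zero if $2r>5+7e$. This leaves only $(r,e)=(2,0)$, and then one more step gives $\cL_4(5;4^{\times3},3^{\times3},\dots)\to\cL_4(2;3,\dots)=0$.

For $\V(2,3,8)$ we obtain
\begin{align*}
\cL_2\big(5r-2+e;(2r-1)^{\times8}\big)&\to\cL_2\big(4r-1+2e;(2r-1)^{\times5},(r+e)^{\times3}\big)\\
&\to\cL_2\big(2r+1+4e;(2r-1)^{\times2},(r+e)^{\times3},(1+2e)^{\times3}\big)\\
&\to\cL_2\big(4-r+7e;(r+e)^{\times2},(1+2e)^{\times3},\dots\big).
\end{align*}
The last system is zero if $2r>4+6e$. For $(r,e)=(2,0)$ it is $\cL_2(2;2,2,1,\dots)$. This is zero too, since a conic singular at two points is a double line.

For $\V(2,5,18)$, a $4\times4$ grid suffices when $4(2r-1)>7r-2+e$, that is, when $r>2+e$. It remains to show that $\cL_2(12;3^{\times18})=0$. Put $17$ of the points on a smooth quartic $Q$ and the last one off $Q$. As $3\cdot17>4\cdot12$, $2\cdot17>4\cdot8$ and $17>4\cdot4$, B\'ezout's theorem shows that the only possible curve is $3Q$. This curve misses the last point.
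\end{proof}

For $\ell=2$, Lemma \ref{lem.horace}(2) is too wasteful. We improve it by using the multiplicities that $F/y^r$ retains on $H$.

\begin{proposition}\label{prop.quadrics}
Let $p_4=8$ and $p_N=5N-13$ for $N\geqslant5$. Then $\V(N,2,p_N)$ holds for all $N\geqslant4$.
\end{proposition}
\begin{proof}
We use induction on $N$, starting from Lemma \ref{lem.small}. Let $N\geqslant5$ and $b=p_N-p_{N-1}$, so that $b=4$ for $N=5$ and $b=5$ otherwise. Choose $p_{N-1}$ general points of a hyperplane $H=\{y=0\}$ and $b$ points off $H$. Suppose that $F\neq0$ has degree $d$ and multiplicity at least $m$ at all of them.

By Lemma \ref{lem.horace}(1), $F=y^rG$. The form $G$ has degree $d'=r(N+1)-N+e$. Its codegree is at most $k=2r-1+e$ at the points of $H$, and at most $k-r$ at the other $b$ points.

If $N\leqslant7$, take the $b$ points to be general. Apply Lemma \ref{lem.cremona}(2) to these and to $N+2-b$ of the points of $H$. We get $2d'\leqslant(N+2)k-br$, that is,
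$$(b-2)r\leqslant N-2+Ne.$$
This is false for $(N,b)=(5,4),(6,5),(7,5)$.

If $N\geqslant8$, take the five points in linearly general position in a three-dimensional linear space $\Lambda\not\subset H$. Choose coordinates $u=(u_0,\dots,u_3)$ and $w=(w_0,\dots,w_{N-4})$ with $\Lambda=\{w=0\}$. Let $a$ be the degree of $G$ in $u$, and let $G_a$ be its component of bidegree $(a,d'-a)$. Then $G_a$ is the limit of $\lambda^aG(u/\lambda,w)$ as $\lambda\to0$. By semicontinuity, $G_a$ has codegree at most $k-r$ at the five points. It also has codegree at most $k$ at $(0:\bar w)$, for each chosen point $(\bar u:\bar w)$ of $H$.

Expand $G_a$ as a polynomial in $w$. A nonzero coefficient is a form of degree $a$ on $\Lambda$ with codegree at most $k-r$ at the five points. Lemma \ref{lem.cremona}(2) gives
$$2a\leqslant5(r-1+e).$$
Now expand $G_a$ as a polynomial in $u$. A nonzero coefficient is a form of degree $d'-a$ on $\PP^{N-4}$ with codegree at most $k$ at the points $\bar w$. These are $p_{N-1}\geqslant p_{N-4}$ general points, because the projection from $\Lambda$ maps $H$ dominantly to $\PP^{N-4}$. By $\V(N-4,2,p_{N-4})$ and Lemma \ref{lem.lower},
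$$d'-a<r(N-2)-(N-4)+e,\qquad\text{that is,}\qquad a\geqslant3(r-1).$$
The two bounds on $a$ give $r-1\leqslant5e$, a contradiction.
\end{proof}

\section{Degrees of Generators and Lower Bound for Initial Degrees}\label{sec.bound}

Among sets of $s$ points imposing independent conditions in degree $\ell$, the number $\dim(I_{\ell+1}/S_1I_\ell)$ is upper semicontinuous. For $s\leqslant\binom{N+\ell}{N}$, let $\mu_N(\ell,s)$ be its value for general points.

\begin{definition}
We say that $\G(N,\ell,s)$ holds if $s\leqslant\binom{N+\ell}{N}$ and $\mu_N(\ell,s)=0$. In this case the ideal of $s$ general points has regularity at most $\ell+1$ and is generated in degrees at most $\ell$.
\end{definition}

\begin{lemma}\label{lem.mu}
\begin{enumerate}
\item If $s<\binom{N+\ell}{N}$, then $\mu_N(\ell,s)\leqslant\mu_N(\ell,s+1)\leqslant\mu_N(\ell,s)+N$.
\item If $b\leqslant N+1$, then $\mu_N(1,b)=\binom b2$.
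\item $\G(2,\ell,\lfloor\ell(\ell+2)/2\rfloor)$ holds for all $\ell\geqslant2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a general point lowers both $\dim I_\ell$ and $\dim I_{\ell+1}$ by one. It lowers $\dim S_1I_\ell$ by at least one and at most $N+1$. This gives (1). For (2), take coordinate points.

For (3), let $J\subset\kk[x,y]$ be generated by $y^\ell$ and the monomials $x^{\ell-2i}y^{2i}$ with $0\leqslant2i\leqslant\ell$. It contains all monomials of degree $\ell+1$, and its colength is $\binom{\ell+2}{2}-\lceil\ell/2\rceil-1=\lfloor\ell(\ell+2)/2\rfloor$. Every Artinian monomial ideal is the reduction, modulo a linear nonzerodivisor, of the ideal of a reduced set of points \cite{GGR}. For $J$, these points impose independent conditions in degree $\ell$, and their ideal is generated in degree $\ell$.
\end{proof}

\begin{lemma}\label{lem.generation}
Let $N\geqslant3$ and $\ell\geqslant2$. Suppose that $\G(N-1,\ell,s_1)$ holds, that $s_2\leqslant\binom{N+\ell-1}{N}$, and that
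$$s_1+\mu_N(\ell-1,s_2)\leqslant\binom{N+\ell-1}{N-1}.$$
Then $\G(N,\ell,s_1+s_2)$ holds. In particular, it follows from $\G(N-1,\ell,s_1)$ and $\G(N,\ell-1,s_2)$.
\end{lemma}
\begin{proof}
Let $B$ be the ideal of $s_2$ general points off a hyperplane $H=\{y=0\}$, and let $W=S_1B_{\ell-1}$. The restriction map $B_\ell\to[S/(y)]_\ell$ has kernel $yB_{\ell-1}\subseteq W$, and it is surjective by a dimension count. Hence the image of $W$ has dimension $\binom{N+\ell-1}{N-1}-\mu_N(\ell-1,s_2)\geqslant s_1$. Therefore $s_1$ general points of $H$ impose independent conditions on $W$.

Let $\bar I\subset S/(y)$ be the ideal of these $s_1$ points, and let $I$ be the ideal of all $s_1+s_2$ points. By the previous paragraph, the $s_1+s_2$ points impose independent conditions in degree $\ell$, the map $I_\ell\to\bar I_\ell$ is surjective, and $B_\ell=W+I_\ell$.

Let $F\in I_{\ell+1}$. Since $\bar I_{\ell+1}=S_1\bar I_\ell$, we may subtract an element of $S_1I_\ell$ and assume that $F\in yB_\ell=yW+yI_\ell$. Finally, $yW=S_1\cdot yB_{\ell-1}\subseteq S_1I_\ell$. Thus $I_{\ell+1}=S_1I_\ell$.
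\end{proof}

We can now show that the two properties cover all numbers of points.

\begin{theorem}\label{thm.dichotomy}
Let $N\geqslant3$, $\ell\geqslant2$ and $s\geqslant1$. Then $\G(N,\ell,s)$ or $\V(N,\ell,s)$ holds.
\end{theorem}
\begin{proof}
We find integers $g=g(N,\ell)$ and $p=p(N,\ell)$ such that $\G(N,\ell,g)$ and $\V(N,\ell,p)$ hold and $g-p\geqslant-1$. This suffices, since $\G$ passes to smaller values of $s$ by Lemma \ref{lem.mu}(1), and $\V$ passes to larger ones. Put $g(2,\ell)=\lfloor\ell(\ell+2)/2\rfloor$. The initial values are as follows.
$$\begin{array}{|c||c|c|c|c||c|c|c|}\hline
(N,\ell)&(3,2)&(4,2)&(5,2)&(N,2),\ N\geqslant6&(3,3)&(3,4)&(3,5)\\ \hline
g&6&9&13&5N-13&14&27&45\\
p&7&8&12&5N-13&15&27&45\\ \hline
\end{array}$$

\textbf{Case 1: $\ell=2$.} The values of $p$ come from Lemma \ref{lem.small} and Proposition \ref{prop.quadrics}. For $g$, start from $g(2,2)=4$ and apply Lemma \ref{lem.generation} with $s_1=g(N-1,2)$. Take $s_2=2,3,4,4$ for $N=3,4,5,6$, and $s_2=5$ for $N\geqslant7$. By Lemma \ref{lem.mu}(2), the inequality to check is $s_1+\binom{s_2}{2}\leqslant\binom{N+1}{2}$. It reads
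$$5\leqslant6,\qquad9\leqslant10,\qquad15\leqslant15,\qquad19\leqslant21,\qquad5N-8\leqslant\tbinom{N+1}{2}\ \ (N\geqslant7).$$

\textbf{Case 2: $N=3$ and $\ell=3,4,5$.} Apply Lemma \ref{lem.generation} with $s_2=g(3,\ell-1)+1$ and $s_1=g(2,\ell)=7,12,17$. By Lemma \ref{lem.mu}(1), $\mu_3(\ell-1,s_2)\leqslant3$, and $s_1+3\leqslant\binom{\ell+2}{2}$ in all three cases. This gives $g=14,27,45$.

Lemma \ref{lem.grid} gives $\V(3,4,27)$. By Lemmas \ref{lem.horace}(2) and \ref{lem.small}, we then have $\V(3,3,8+7)$ and $\V(3,5,18+27)$.

\textbf{Case 3: $N=3$ and $\ell\geqslant6$.} By Lemma \ref{lem.generation}, we can take $g(3,\ell)=g(2,\ell)+g(3,\ell-1)$. By Lemmas \ref{lem.grid} and \ref{lem.horace}(2), for $a\geqslant4$ we can take
$$p(3,2a-2)=a^3\qquad\text{and}\qquad p(3,2a-1)=\lfloor(4a+3)/3\rfloor^2+a^3.$$
Let $\sigma_a=g(3,2a-2)-a^3$. Then $\sigma_4=69-64=5$. Since $g(2,2a-1)=2a^2-1$ and $g(2,2a)=2a^2+2a$, we have $\sigma_{a+1}=\sigma_a+a^2-a-2$. Thus $\sigma_a\geqslant15$ for $a\geqslant5$, and $g>p$ for even $\ell$. For $\ell=2a-1$,
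$$g-p=\sigma_a+2a^2-1-\lfloor(4a+3)/3\rfloor^2.$$
This is $0$ for $a=4$, and it is at least $5+\frac29(a-6)^2$ for $a\geqslant5$.

\textbf{Case 4: $N\geqslant4$ and $\ell\geqslant3$.} By Lemmas \ref{lem.generation} and \ref{lem.horace}(2), we can take
$$g(N,\ell)=g(N-1,\ell)+g(N,\ell-1),\qquad p(N,\ell)=p(N-1,\ell)+p(N,\ell-1).$$
The only negative value of $g-p$ that enters this recursion is $-1$, at $(3,3)$. It enters only at $(4,3)$, where it is cancelled by the value $+1$ at $(4,2)$. Hence $g\geqslant p$ throughout this case.
\end{proof}

In the next proof, the passage to a single open set through a strict inequality follows the idea of \cite{BGHN,Mal}.

\begin{theorem}\label{thm.bound}
Let $N\geqslant3$ and $s\geqslant N+2$. There are an integer $\omega$ and a nonempty open set $U$ of $s$-tuples of points in $\PP^N$ such that, for every $\XX\in U$ with defining ideal $I$:
\begin{enumerate}
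\item $I$ is generated in degrees at most $\omega$, and $\reg(I)\leqslant\omega+1$;
\item $N\ahat(I)>\omega+N-1$;
\item $\alpha(I^{(Nr-N+1)})\geqslant r\omega+(r-1)(N-1)$ for all $r\geqslant2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ell\geqslant2$ satisfy $\binom{N+\ell-1}{N}<s\leqslant\binom{N+\ell}{N}$. Put $\omega=\ell$ if $\G(N,\ell,s)$ holds, and $\omega=\ell+1$ otherwise. Then (1) holds on a nonempty open set.

We claim that $\V(N,\omega-1,s)$ holds. If $\omega=2$, this follows from Lemma \ref{lem.small}. If $\omega\geqslant3$, then $\G(N,\omega-1,s)$ fails, either by the choice of $\omega$ or because $s>\binom{N+\ell-1}{N}$. The claim then follows from Theorem \ref{thm.dichotomy}.

Use \eqref{eq.V} with $e=N$ and a single large value $r_0$ of $r$. On a nonempty open set we get $\alpha(I^{(Nr_0-N+1)})\geqslant r_0(\omega+N-1)+1$. By Theorem \ref{thm.known}(1), every configuration in this open set satisfies
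$$N\ahat(I)\geqslant\omega+N-1+\frac1{r_0}.$$
This proves (2). Since $\alpha(I^{(m)})\geqslant m\ahat(I)$, it also proves (3) for all $r\geqslant r_1$, where $r_1$ depends only on $N$, $\omega$ and $r_0$. For each $r$ with $2\leqslant r<r_1$, \eqref{eq.V} with $e=0$ gives (3) on a nonempty open set. Let $U$ be the intersection of these finitely many open sets.
\end{proof}

\section{The Containments for General Points}\label{sec.general}

\begin{theorem}\label{thm.main}
Let $N\geqslant3$ and $s\geqslant1$. There is a nonempty open set $U$ of $s$-tuples of points in $\PP^N_\kk$ such that, for every $\XX\in U$ and every $r\geqslant1$, the ideal $I$ of $\XX$ satisfies
$$I^{(Nr-N+1)}\subseteq\mm^{(r-1)(N-1)}I^r\qquad\text{and}\qquad I^{(Nr)}\subseteq\mm^{r(N-1)}I^r.$$
\end{theorem}
\begin{proof}
If $s\leqslant N+1$, general points are coordinate points in suitable coordinates, and Theorem \ref{thm.known}(3) applies. Otherwise, take $U$ and $\omega$ from Theorem \ref{thm.bound}.

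The first containment is trivial for $r=1$. For $r\geqslant2$ we have $(r-1)(N-1)\geqslant r$, because $N\geqslant3$. Thus it follows from Theorem \ref{thm.bound}(3) and Lemma \ref{lem.criterion} with $j=(r-1)(N-1)$.

For the second containment, Theorem \ref{thm.bound}(2) gives $\alpha(I^{(Nr)})\geqslant Nr\ahat(I)>r\omega+r(N-1)$. Apply Lemma \ref{lem.criterion} with $j=r(N-1)$.
\end{proof}

\begin{remark}
The regularity of $I$ cannot replace $\omega$ in Theorem \ref{thm.bound}(3). Six general points of $\PP^3$ have $\reg(I)=3$. The system $\cL_3(7;4^{\times6})$ is nonzero, since two Cremona transformations identify it with the system of cubic surfaces with four general nodes. So $\alpha(I^{(4)})<2\reg(I)+2$, and the containment $I^{(4)}\subseteq\mm^2I^2$ is obtained here from the fact that $I$ is generated by quadrics.
\end{remark}

\section{Arbitrary Sets of Points}\label{sec.arbitrary}

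We first show that the generality assumption in Theorem \ref{thm.main} cannot be dropped, even for $r\gg0$. The configurations below, the form $F$, and the degree bound in the proof come from the study of $I^{(m)}\subseteq I^r$ in \cite{BCH,HaSe,DHNSST}. Each of these ideals satisfies Harbourne's containment for $r\gg0$ \cite{DHNSST}. What we observe is that the extra power of $\mm$ makes the failure persist.

\begin{theorem}\label{thm.counter}
Let $\kk$ have characteristic $p>0$, let $q>1$ be a power of $p$, and suppose that $N\geqslant2$ is not a power of $p$. Let $P\in\PP^N(\FF_q)$, and let $I$ be the ideal of $\XX=\PP^N(\FF_q)\setminus\{P\}$. Put $n=\gcd(N,q^{N-1})$. Then
$$I^{(Nr-N+1)}\not\subseteq\mm^{(r-1)(N-1)}I^r$$
for each of the infinitely many $r\geqslant1$ such that $q^{N-1}$ divides $N(r-1)+n$.
\end{theorem}
\begin{proof}
Let $G$ be a form of degree $N(q-1)$. Each monomial of $G$ has an exponent less than $q-1$, so the sum of the values of $G$ over $\FF_q^{N+1}$ is zero. Moreover, $G$ is constant on each $\FF_q^*$-orbit, and $q-1\neq0$ in $\kk$. Hence, if $G$ vanishes on $\XX$, then it vanishes at $P$. After multiplying by a power of a linear form, we see that the same holds in lower degrees.

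Consequently, a form in $\mm^{(r-1)(N-1)}I^r$ that does not vanish at $P$ has degree at least
\begin{equation}\label{eq.counter}
(r-1)(N-1)+r\big(N(q-1)+1\big)=qN(r-1)+N(q-1)+1.
\end{equation}

Let $F$ be the product of the equations of the $q^N$ hyperplanes over $\FF_q$ that miss $P$. Exactly $q^{N-1}$ of them pass through each point of $\XX$. If $N(r-1)+n=cq^{N-1}$, then $F^c\in I^{(Nr-N+1)}$ and $F^c(P)\neq0$. Since $N$ is not a power of $p$, we have $n\leqslant N/2$, and so
$$\deg F^c=qN(r-1)+qn\leqslant qN(r-1)+N(q-1).$$
This is smaller than \eqref{eq.counter}.
\end{proof}

\begin{example}
Twelve of the thirteen points of $\PP^2(\FF_3)$ satisfy $I^{(2r-1)}\not\subseteq\mm^{r-1}I^r$ for all $r\equiv2\pmod3$. Fourteen of the fifteen points of $\PP^3(\FF_2)$ satisfy $I^{(3r-2)}\not\subseteq\mm^{2r-2}I^r$ for all $r\equiv2\pmod4$.
\end{example}

Now let $\kk$ have characteristic zero. We use the following properties of the multiplier ideal $\cJ(\Delta)$ of an effective $\mathbb Q$-divisor $\Delta$ on a smooth variety; see \cite[Chapter 9]{Laz}.
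\begin{enumerate}
\item[(M1)] If $\Delta$ has multiplicity at least $c$ along a subvariety of codimension $c$, then $\cJ(\Delta)$ vanishes along that subvariety. If all coefficients of $\Delta$ are less than $1$, then the zero locus of $\cJ(\Delta)$ has codimension at least $2$.
\item[(M2)] On $\PP^N$, one has $H^i(\cJ(\Delta)(j))=0$ for $i>0$ and $j+N+1>\deg\Delta$ (Nadel vanishing).
\item[(M3)] If $E$ is a general member of a linear system and $0<\theta<1$, then $\cJ(\Delta+\theta E)=\cJ(\Delta)$ away from the base locus.
\item[(M4)] For $0\neq f\in S$, one has $(f)=\cJ(f)\subseteq\cJ(f^{1/r})^r$ on $\operatorname{Spec}S$ (subadditivity). If $f$ is homogeneous, then $\cJ(f^{1/r})$ is a homogeneous ideal whose sheaf on $\PP^N$ is $\cJ(\frac1r\operatorname{div}f)$.
\end{enumerate}

The removal of the divisorial part and the use of (M2) and (M4) in the next proof are as in \cite[Theorem 1.5]{BHM}. The additional step is to scale the divisor down, and to recover the points that are lost by using derivatives of its equation.

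\begin{theorem}\label{thm.arbitrary}
Let $\kk$ have characteristic zero, let $N\geqslant3$, and let $I$ be the ideal of any nonempty finite set $\XX\subset\PP^N_\kk$. Put $\gamma=2-2/N$. Then $I^{(Nr)}\subseteq\mm^{\lceil\gamma r\rceil}I^r$ for all $r\geqslant1$.
\end{theorem}
\begin{proof}
Let $f\in I^{(Nr)}$ be a nonzero form. Write $f=g^rf_1$, where each irreducible factor of $f_1$ has multiplicity less than $r$. Let $\Delta=\frac1r\operatorname{div}f_1$ and $d=\deg\Delta$.

Suppose first that $g\in I$. At each point of $\XX$, the multiplicity of $g$ is at least $N-d$. Thus $g\in I^{(1+j)}$ with $j=\max\{0,N-1-\lfloor d\rfloor\}$. Euler's formula gives $g\in\mm^jI$, so $f\in\mm^{r(j+d)}I^r$. This suffices, since $j+d\geqslant N-1\geqslant\gamma$.

If $g\notin I$, let $I_1$ be the ideal of the points of $\XX$ at which $g$ does not vanish. Then $gI_1\subseteq I$ and $f_1\in I_1^{(Nr)}$. We may therefore assume that $g=1$. Now $\mult_P\Delta\geqslant N$ for all $P\in\XX$, and in particular $d\geqslant N$. Put
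$$t=1-\frac{N-2}{Nd},\qquad a=\lfloor td\rfloor-1=\lfloor d-\gamma\rfloor\geqslant0,\qquad\cJ_0=\cJ(t\Delta).$$
Let $Y$ be the set of points of $\XX$ outside the zero locus of $\cJ_0$, and let $\cK=\cJ_0\cap\cI_Y$. By (M1), $\cJ(\Delta)\subseteq\cK\subseteq\cI_\XX$.

We claim that $\cK$ is $a$-regular. Granting this, the saturated ideal $K\subseteq I$ of $\cK$ is generated in degrees at most $a$. By (M4), $f\in K^r$. As $\deg f=dr$, we get $f\in\mm^{r(d-a)}I^r$, and $d-a\geqslant\gamma$ finishes the proof.

To prove the claim, note first that $\cJ_0$ is $a$-regular. Indeed, (M2) gives $H^i(\cJ_0(a-i))=0$ for $1\leqslant i\leqslant N-1$. The zero locus of $\cJ_0$ has codimension at least $2$, so $H^N(\cJ_0(a-N))=H^N(\cO(a-N))=0$. In view of the exact sequence $0\to\cK\to\cJ_0\to\cO_Y\to0$, it remains to show that
\begin{equation}\label{eq.onto}
H^0\big(\cJ_0(a-1)\big)\longrightarrow H^0\big(\cO_Y(a-1)\big)\quad\text{is surjective.}
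\end{equation}

Put $\nu=(N-1)/t$. Since $tN=N-(N-2)/d>N-1$, we have $\nu<N$. Let $b=\lceil\nu r\rceil-1$, and consider the linear system spanned by the partial derivatives of $f$ of order $b$. Its members have degree $dr-b$ and multiplicity at least $Nr-b\geqslant1$ at each point of $\XX$. Its base locus is the set where $t\Delta$ has multiplicity at least $N-1$. By (M1), every curve in this base locus lies in the zero locus of $\cJ_0$. Hence the points of $Y$ are isolated base points.

Let $E$ be a general member of this linear system, and put
$$\theta=\frac{N-2}{d(Nr-b)}<1,\qquad\Delta_1=t\Delta+\theta E,\qquad\cJ_1=\cJ(\Delta_1)\subseteq\cJ_0.$$
At each point of $Y$, the multiplicity of $\Delta_1$ is at least $tN+(N-2)/d=N$. By (M1) and (M3), the points of $Y$ are isolated points of the zero locus of $\cJ_1$.

Next we bound the degree of $\Delta_1$. Since $td\geqslant d-1$, we have $\nu(d-1)\leqslant d(N-1)$. Together with $b<\nu r$ and $d\geqslant N$, this gives
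$$\frac{dr-b}{Nr-b}\leqslant\frac{d-\nu}{N-\nu}\leqslant d.$$
Therefore $\deg\Delta_1=td+\theta(dr-b)\leqslant td+N-2<(a-1)+N+1$.

By (M2), forms of degree $a-1$ surject onto $H^0((\cO/\cJ_1)(a-1))$. So there is a form of degree $a-1$ that takes any prescribed values on $Y$ and lies in $\cJ_1$ away from $Y$. Such a form is a section of $\cJ_0(a-1)$, because $\cJ_0$ is trivial at the points of $Y$. This proves \eqref{eq.onto}.
\end{proof}

\begin{remark}
Two questions about arbitrary sets of points remain open. The first is Conjecture \ref{conj.HH}(1) for $N\geqslant3$, which asks to replace $\gamma$ by $N-1$ in Theorem \ref{thm.arbitrary}. The second is whether Conjecture \ref{conj.HH}(2) holds for $r\gg0$ in characteristic zero, where Theorem \ref{thm.counter} does not apply.
\end{remark}

\end{document}
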